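\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^2}

\begin{document}

\title{Exotic traces and divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Akbulut \cite{A1} found two knots whose traces with framing $-1$ are homeomorphic but not diffeomorphic. Akbulut and Matveyev \cite[Theorem 3.2]{AM} deduced this from the adjunction inequality, in the stronger form that the interiors differ. Our aim is to pass from pairs to infinite families, for every framing, and to rule out embeddings as well as diffeomorphisms.

For each integer $n$ we construct an exotic pair of $n$-framed knot traces, together with infinitely many manifolds $Z_0,Z_1,Z_2,\dots$ homeomorphic to them. The interiors of the $Z_k$ are pairwise non-diffeomorphic, and for $n\neq 0$ the manifold $Z_k$ can embed in $Z_l$ only if $k$ divides $l$ (Theorem \ref{knots}). With two or more components, and any linking matrix, we obtain such a family consisting entirely of link traces (Theorem \ref{links}).

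Exotic pairs of knot traces with arbitrary framing are due to Yasui \cite{Y1}; see also \cite{HMP}, \cite{HW}. Akbulut \cite{A2} found infinitely many exotic copies of one trace with framing $-2$, and Nakamura \cite{N} found infinitely many exotic knot traces with framing $0$. We do not prove that all the $Z_k$ can be taken to be knot traces. For $n\ne0$ this is part of \cite[Problem 7.6]{N}, and Proposition \ref{barrier} gives an obstruction to solving it by the method used for $n=0$.

We use three facts about Seiberg--Witten invariants. The first is the adjunction inequality.

\begin{thm}[\cite{KM}, \cite{MST}, \cite{OS}]\label{adj}
Let $N$ be a closed $4$-manifold with $b_2^+>1$ and $\SW_N(\kappa)\neq0$. Let $v\in H_2(N)$ be represented by a connected embedded surface of genus $g\geq1$. If $v\cdot v\geq0$, or if $N$ has simple type, then
$$2g-2\geq v\cdot v+|\kappa\cdot v|.$$
\end{thm}

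The second is a special case of the product formula of Morgan, Mrowka and Szab\'o.

\begin{thm}[\cite{MMS}]\label{mms}
Let $T$ be a null-homologous torus in a closed simply connected $4$-manifold $N$ with $b_2^+>1$. Let $m_T$ be its meridian and $\lambda$ a push-off of an essential simple closed curve on $T$. Form $N'$ by regluing $T\times D^2$ so that $m_T+k\lambda$ bounds the disc. Suppose that $N'$ is simply connected and that its core torus is null-homologous. If characteristic classes $\kappa$ of $N$ and $\kappa'$ of $N'$ agree on the complement of $T$, then
$$\SW_{N'}(\kappa')\in\pm\,\SW_N(\kappa)+k\,\mathbf Z .$$
\end{thm}

The third is the knot surgery formula of Fintushel and Stern, with their blow-up formula.

\begin{thm}[\cite{FS1}, \cite{FS2}]\label{fs}
Let $E(m)_K$ be obtained from the elliptic surface $E(m)$, $m\geq2$, by knot surgery on a fibre $F$ with a knot $K$. Then $E(m)_K\#s\CPb$ has simple type, and its Seiberg--Witten series is
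$$\pm(t-t^{-1})^{m-2}\,\Delta_K(t^2)\prod_{i=1}^s\big(\exp(e_i)+\exp(-e_i)\big),$$
where $t=\exp(F)$ and the $e_i$ are the exceptional classes.
\end{thm}

Section 2 describes a cork and combines the first two theorems into a divisibility statement. The results follow from it in Section 3.

\section{Definitions}

Manifolds are smooth and oriented, but embeddings need not preserve orientation. The \emph{trace} of a framed link is $B^4$ with $2$-handles attached along the link. For a knot $K$ with framing $n$ we denote it by $X(K,n)$.

For compact simply connected $4$-manifolds, write $X\prec X'$ if some smooth embedding $X\to X'$ induces an isomorphism on $H_2$. If $X$ and $X'$ have the same nondegenerate intersection form, then every embedding does so, as one sees by taking determinants. If the interiors of $X$ and $X'$ are diffeomorphic, then $X\prec X'$ and $X'\prec X$.

We now recall Gompf's infinite order cork \cite{G1}. We use coordinates, because we need to know how the cork meets a section of $E(m)$.

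Draw an unknot $U$ with one crossing, and let $M$ be its exterior. Near the crossing let the two strands be $\{y=0,\,z=1\}$ and $\{x=0,\,z=-1\}$, and let the spanning disc $D$ be swept out by the segments from $(s,0,1)$ to $(0,s,-1)$. Let $a$ be the unit circle about the upper strand in the plane $x=0$, and $c$ the unit circle about the lower strand in the plane $y=0$. They touch at the origin. Thicken each to a narrow annulus on the unit cylinder about its strand, and flatten the two annuli so that they share a square at the origin. This gives a punctured torus $\Sigma\subset M$ with unknotted boundary $\lambda$. The disc $D$ meets $\Sigma$ in one arc $\alpha$, a diagonal of the square.

Put $I=[-1,1]$, and take a neighbourhood $I\times\Sigma$ which meets $D$ in $I\times\alpha$. Radial annuli join $\{1\}\times a$ and $\{-1\}\times c$ to meridians of $U$ in $\partial M$. Choose $p,p'\in\Sigma$ near $(0,0,2)$, one on each side of $a$. They lie in different components of $\Sigma-(a\cup c\cup\alpha)$. Vertical arcs join $(1,p)$ and $(1,p')$ to $\partial M$, missing $D$ and the two annuli.

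Fix $m\geq2$. Give $E(m)$ a fibration with four nodal fibres, $6m-2$ cusp fibres, and a section $S$ of square $-m$ (see \cite[Chapters 7, 8]{GS}). Identify a neighbourhood of a regular fibre $F$ with $M\times S^1$, so that $S$ meets it in $D\times\{\theta_0\}$ and the four vanishing cycles are alternately meridians of $U$ and copies of the factor $S^1$. Place the two radial annuli in distinct levels $\theta_a,\theta_c\neq\theta_0$, multiply the two vertical arcs by $S^1$, and cap off all four annuli by thimbles. We obtain four disjoint discs, attached to $I\times\Sigma\times S^1$ along
$$\{1\}\times a\times\{\theta_a\},\quad \{-1\}\times c\times\{\theta_c\},\quad \mu=\{(1,p)\}\times S^1,\quad \mu'=\{(1,p')\}\times S^1 .$$
Each has framing $-1$ relative to the product framing, and misses $S$ and the cusp fibres.

Add the first three discs as $2$-handles. Extend the first two across $I\times\Sigma\times S^1$ by $I\times a\times\{\theta_a\}$ and $I\times c\times\{\theta_c\}$, and remove neighbourhoods of these two extended discs. What remains is
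$$C=(I\times V)\cup h_\mu .$$
Here $V$ is obtained from $\Sigma\times S^1$ by surgeries on $a$ and $c$ with coefficients $\pm1$. The signs are opposite because the two discs were attached to opposite faces. So $V$ is the mapping torus of a product of Dehn twists $t_a^{\delta}t_c^{-\delta}$, $\delta=\pm1$. It is the figure-eight knot exterior, $\mu$ is a meridian, and $C$ is contractible. We regard $\alpha$ as an arc in $V$ at level $\theta_0$. Then $S\cap C=I\times\alpha$, and we put $\sigma=\partial(I\times\alpha)$.

Let $f:\partial C\to\partial C$ be a Dehn twist of the annulus $I\times\lambda$ times the identity of $S^1$ on $I\times\partial V$, and the identity elsewhere. If $C\subset X$, let $X_k$ be the result of regluing $C$ by $f^k$. By Freedman \cite{F}, $f$ extends to a homeomorphism of $C$. So $X_k$ is homeomorphic to $X=X_0$ by a map which is the identity outside $C$, and we use this map to identify their homology groups. Let $T$ be the torus $\{0\}\times\partial V$ pushed into the interior of $C$. Then $X_k$ is also the result of the surgery on $T$ in which $m_T\pm k\lambda$ bounds the disc.

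\begin{lem}[cf.\ \cite{G1}]\label{closed}
Let $N=E(m)\#s\CPb$, blown up away from $C$. Then $N_l$ has simple type, and $\SW_{N_l}(mF\pm e_1\pm\dots\pm e_s)=\pm l$ for all choices of signs.
\end{lem}

\begin{proof}
Regluing by $f^l$ replaces the factor $M$ of $M\times S^1$ by the result of $\pm1/l$ surgery on $\lambda$. Since $\lambda$ is unknotted and $\lk(U,\lambda)=0$, this is the exterior of a knot $K_l\subset S^3$ with the same meridian and longitude. So $N_l=E(m)_{K_l}\#s\CPb$.

The core $b$ of the annulus $\Sigma-\alpha$ is homologous to $a\pm c$, so it has self-linking $\pm1$. In the infinite cyclic cover of $M$, two consecutive lifts of $\lambda$ pass through a common lift of $M-D$ along the two boundary curves of this annulus. Hence they have linking number $\pm1$, while other pairs of lifts are unlinked. Therefore $\Delta_{K_l}(t)=1\pm l(t-2+t^{-1})$, and Theorem \ref{fs} applies.
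\end{proof}

Moving $p$ and $p'$ to $\partial\Sigma$ in the complement of $a\cup c\cup\alpha$, we can view $\mu$ and $\mu'$ as parallel curves on $\partial V$ which separate the two ends of $\alpha$. Let $H\subset V$ be the exterior of $\alpha$. Then $I\times V$ is $I\times H$ with a $2$-handle $h_\alpha$ whose cocore is $I\times\alpha$.

\begin{lem}\label{handles}
$H$ is a genus two handlebody with disjoint meridian discs $B,B'$, where $B$ meets $\mu$ once and misses $\mu'$, and $B'$ meets $\mu'$ once and misses $\mu$. Let $\gamma\subset\partial C$ be a knot which misses $h_\mu$ and $h_\alpha$ and crosses $\Gamma=\partial(I\times B')$ exactly once. Then $C\cup h_\gamma$, with any framing, is a knot trace with $2$-handle $h_\alpha$.
\end{lem}

\begin{proof}
The curves $a$ and $c$ meet each other once and meet $\alpha$ once, so $c=t_b^{\epsilon}(a)$ with $\epsilon=\pm1$. Exchanging the names of $a$ and $c$ if necessary, the monodromy read from level $\theta_0$ is
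$$t_a^{\delta}t_c^{-\delta}=t_a^{\delta}t_b^{\epsilon}t_a^{-\delta}t_b^{-\epsilon}=t_d^{\epsilon}t_b^{-\epsilon},\qquad d=t_a^{\delta}(b).$$
The curve $d$ meets each of $b$ and $\alpha$ once. So the fibre of $V$ is a plumbing of two Hopf bands with cores $b$ and $d$, and $\alpha$ is the cocore of the second band. In the usual picture of the figure-eight knot as a twist knot, $\alpha$ is the short arc across the twist region. The complement of a small ball around it is a rational tangle. The exterior of this tangle is $H$, and $\mu,\mu'$ are meridians of its two strings. We take its bridge discs for $B$ and $B'$.

Now $I\times H$ is $B^4$ with two $1$-handles, whose belt spheres are $\partial(I\times B)$ and $\Gamma$. The handle $h_\mu$ misses $\Gamma$ and cancels the first of them. Then $h_\gamma$ cancels the second.
\end{proof}

Theorems \ref{adj} and \ref{mms} give an adjunction inequality modulo $k$.

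\begin{cor}\label{div}
Let $C\subset X$, and let $v\in H_2(X)$ be represented by a connected surface of genus $g\geq1$ embedded in $X$. Suppose that $X_k$ is embedded in a closed simply connected $4$-manifold $N'$ with $b_2^+>1$. Let $\kappa$ be a characteristic class of $N'$, and suppose that in $N'$
$$v\cdot v\geq0\qquad\text{and}\qquad v\cdot v+|\kappa\cdot v|>2g-2 .$$
Then $k$ divides $\SW_{N'}(\kappa)$.
\end{cor}

\begin{proof}
Undo the twist inside $N'$. This gives a manifold $N''\supset X$ homeomorphic to $N'$, and $\SW_{N''}(\kappa)=0$ by Theorem \ref{adj}. We recover $N'$ from $N''$ by surgery on $T$. Both $T$ and the new core torus lie in copies of $C$, so they are null-homologous. The two classes called $\kappa$ agree outside $C$ and vanish on $C$. Since $\partial C$ is a homology sphere, they agree on the complement of $T$. Now apply Theorem \ref{mms}.
\end{proof}

\section{Applications}

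\subsection{}
Let $J_j$ denote the connected sum of $j$ right-handed trefoils.

\begin{prop}\label{one}
Let $n\geq0$ and $j=n+1$. There is a knot $K$, concordant to $J_j$, such that $X=X(K,n)$ contains $C$, and $X_k\prec X_l$ only if $k$ divides $l$.
\end{prop}

\begin{proof}
We work in $N=E(m)$ with $m=n+2$. Let $A\subset\partial V$ be one of the two annuli between $\mu'$ and $\mu$. It contains one end of $\alpha$. Push it into the face $\{1\}\times V$, and cap it off by the fourth disc of Section 2 and the core of $h_\mu$. This gives a sphere $R$ which meets $S$ once. We orient it so that
$$R\cdot S=1,\qquad R\cdot R=-2,\qquad R\cdot F=0 .$$

We first find the attaching circle of a $2$-handle. Isotope $B'$ so that $\partial B'$ crosses the tube around $\alpha$ in arcs parallel to $\alpha$. The curve $\partial B'$ enters $A$ through $\mu'$. It can meet neither $\mu$ nor $\mu'$ again, so it runs to the foot of the tube. Let $\rho\subset A$ be a parallel copy of this arc of $\partial B'$. Let $\alpha'$ be the parallel copy of $\alpha$, just outside the tube, which starts at the end of $\rho$. Both $\rho$ and $\alpha'$ miss $B'$. After a small isotopy of $S$ we have $S\cap C=I\times\alpha'$, with boundary $\sigma'$.

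Push a finger of $\mu'$ along $\rho$ until it forms a crossing with $\sigma'$. Let $\gamma\subset\partial C$ be the oriented smoothing of this crossing, for the boundary orientations of the discs of $R$ and $S$ that lie outside $C$. It has three properties.
\begin{enumerate}
\item It crosses $\Gamma$ exactly once. Indeed $\mu'$ does, while $\rho$ and $\sigma'$ miss $\Gamma$.
\item It bounds a disc outside $C$, namely the band sum of the discs of $R$ and $S$ there.
\item It bounds a disc in $C$ which meets $I\times\alpha$ transversely in one point.
\end{enumerate}
To see (3), perform the second band move at the crossing. It turns $\gamma$ into $\mu''\cup\sigma'$, where $\mu''$ is $\mu'$ with its finger pushed through $\sigma'$. The part of $A$ between $\mu''$ and $\mu$ misses $\alpha'$ and meets $\alpha$ once. Cap off $\mu''$ by this annulus and the core of $h_\mu$, and cap off $\sigma'$ by $I\times\alpha'$. The discs in (2) and (3) form a sphere in the class $R+S$.

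The disc in (2) meets each cusp fibre once, positively. Choose $j$ cusp fibres and smooth these $j$ intersections. We get a disc which is smooth except at $j$ points, where it is a cone on the right-handed trefoil. Add to $C$ a neighbourhood of a tree in this disc which joins the cone points to a boundary point outside the support of $f$. This changes neither $C$ nor $f$, and leaves a smooth disc bounded by $\gamma\#J_j$, where $J_j$ is tied locally. Let $X\subset N$ be the union of $C$ and a neighbourhood of this disc. The generator of $H_2(X)$ is
$$v=R+S+jF,\qquad v\cdot v=2j-m=n .$$

By (1) and Lemma \ref{handles}, $X=X(K,n)$ for a knot $K$, and the $2$-handle has cocore $I\times\alpha$. By (3), $v$ is represented by a sphere which meets this cocore once and is smooth except for one cone point with link $J_j$. Removing the handle and a ball around the cone point, we get a concordance from $J_j$ to $K$. In particular $v$ is represented in $X$ by a surface of genus $j$.

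Suppose $X_k\prec X_l$. The embedding $X_k\to X_l\subset N_l$ sends $v$ to $\pm v$. For $\kappa=mF$ we have
$$v\cdot v+|\kappa\cdot v|=2j>2j-2 .$$
So $k$ divides $\SW_{N_l}(\kappa)$ by Corollary \ref{div}, and this number is $\pm l$ by Lemma \ref{closed}.
\end{proof}

To put a second knot trace into the family we use the doubling argument of \cite{DLVW}.

\begin{lem}\label{double}
Let $X$ be compact and simply connected, with connected boundary. Let $W$ be a cobordism from $\partial X$ consisting of a $1$-handle and a $2$-handle that runs over it algebraically once. Then $X\prec X\cup W\prec X$.
\end{lem}

\begin{proof}
Since $W$ is a homology cobordism, both inclusions $X\subset X\cup W\subset X\cup W\cup-W$ induce isomorphisms on $H_2$. The last manifold is the upper boundary of $X\times[0,1]$ with a $5$-dimensional $1$-handle and $2$-handle attached. The attaching circle of the $2$-handle generates $\pi_1(X\#S^1\times S^3)=\mathbf Z$. Homotopic circles in a $4$-manifold are isotopic, so the two handles cancel. Hence $X\cup W\cup-W\cong X$.
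\end{proof}

\begin{thm}\label{knots}
For every integer $n$ there are pairwise homeomorphic compact $4$-manifolds $Z,Z_0,Z_1,Z_2,\dots$ with the following properties.
\begin{itemize}
\item[(a)] $Z$ and $Z_0$ are traces of knots with framing $n$, and their interiors are not diffeomorphic.
\item[(b)] $Z_k\prec Z_l$ only if $k$ divides $l$.
\end{itemize}
In particular the interiors of the $Z_k$ are pairwise non-diffeomorphic. If $n\neq0$, then none of the manifolds $Z_p$, $p$ prime, embeds smoothly in another.
\end{thm}

\begin{proof}
By reversing orientations we may assume $n\geq0$. Take $K$, $j$ and $X$ from Proposition \ref{one}. Let $P=P_{n,0}$ and $Q=Q_{n,0}$ be Yasui's satellite patterns \cite{Y1}. We need the following facts about them.
\begin{itemize}
\item $X(P(K),n)$ and $X(Q(K),n)$ are homeomorphic \cite[Lemma 4.3]{Y1}.
\item One band move turns $Q(K)$ into the split union of $K$ and an unknot (\cite{Y1}; see \cite[Figure 1]{HW}).
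\item If $\varepsilon(K)=1$ and $n<2\tau(K)$, then $\nu(P(K))=\tau(K)+1$ (\cite{B}; see \cite[Table 1]{HW}). Here $\tau,\nu,\varepsilon$ are the concordance invariants from knot Floer homology.
\end{itemize}
Put $Z=X(P(K),n)$ and $Z_0=X(Q(K),n)$. By the second fact there is a concordance from $K$ to $Q(K)$ with one birth and one saddle. So $Z_0=X\cup W$ with $W$ as in Lemma \ref{double}. Put $Z_k=X_k\cup W$. All these manifolds are homeomorphic. If $Z_k\prec Z_l$, then
$$X_k\prec Z_k\prec Z_l\prec X_l ,$$
and (b) follows from Proposition \ref{one}.

Since $K$ is concordant to $J_j$, we have $\tau(K)=j$ and $\varepsilon(K)=1$. So $\nu(P(K))=j+1$. By \cite[Theorem 1.6]{HMP}, if $2-2\nu(K')<n\leq2\nu(K')-2$, then every surface generating $H_2(X(K',n))$ has genus at least $\nu(K')$. Thus a generator of $H_2(Z)$ needs genus at least $j+1$. A generator of $H_2(Z_0)$ is represented by a surface of genus $j$ in $X$. This proves (a).
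\end{proof}

\subsection{}
With a second component we can cancel the $1$-handle of $C$ by a curve which $f$ does not move.

\begin{thm}\label{links}
Let $\Lambda$ be any symmetric integer matrix of size $r\geq2$. There are framed links with linking matrix $\Lambda$ whose traces $X_0,X_1,X_2,\dots$ are pairwise homeomorphic, and satisfy $X_k\prec X_l$ only if $k$ divides $l$. In particular their interiors are pairwise non-diffeomorphic. If $\det\Lambda\neq0$, then none of the traces $X_p$, $p$ prime, embeds smoothly in another.
\end{thm}

\begin{proof}
By reversing orientations we may assume $n=\Lambda_{11}\geq0$. Choose $m\geq2$ so that $j=(n+m+r-1)/2$ is an integer and $j+6r-1\leq6m-2$. Then fix $q>2j+n$.

As in Proposition \ref{one}, use $S$ and $j$ cusp fibres to get a disc outside $C$ bounded by $\sigma\#J_j$. Its class is $u_1=S+jF$. The curve $\mu'$ bounds a disjoint disc, whose class is $u_2=R$. Put $u_i=0$ for $i\geq3$.

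Take a disc in the base of $E(m)$ containing $6r-1$ further cusp values, away from everything used so far. Its preimage, with a neighbourhood of $S$ removed, is the Milnor fibre $\Phi$ of $x^2+y^3+z^{6r-1}$. This is a link trace whose intersection form is the sum of $r$ copies of $-E_8$ and $2(r-1)$ hyperbolic planes \cite[Chapters 7, 8]{GS}. So every even symmetric matrix of size $r-1$ is the Gram matrix of some classes $w_2,\dots,w_r\in H_2(\Phi)$.

Let $N$ be a blow-up of $E(m)$, away from all these objects, with exceptional classes $e_i$ and $e_{i,h}$ for $2\leq i\leq r$ and $1\leq h\leq q_i$. Put $a_i=\Lambda_{1i}-u_1\cdot u_i$, and
$$v_1=u_1-\sum_{i=2}^re_i,\qquad v_i=u_i+a_ie_i+\sum_{h=1}^{q_i}e_{i,h}+w_i\quad(i\geq2).$$
Then $v_1\cdot v_i=\Lambda_{1i}$ for all $i$. Choose $q_i\in\{q,q+1\}$ so that $\Lambda_{ii}-u_i\cdot u_i+a_i^2+q_i$ is even. We can then choose the $w_i$ so that $v_1,\dots,v_r$ have Gram matrix $\Lambda$.

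Next we realize these classes by handles. Let $G\subset N$ be the boundary sum of $\Phi$ and neighbourhoods of the exceptional spheres. It is a link trace. Join its $0$-handle to $C$ at a point near $\mu'$. Its attaching circles then lie in a small ball of $\partial C$ around a point of $\mu'$, and we can keep this ball away from $\Gamma$ and the support of $f$. Parallel copies of these circles bound disjoint discs in the $2$-handles of $G$. Forming band sums of such copies with $\sigma\#J_j$, with $\mu'$, and with each other, we get a link $\gamma_1\cup\dots\cup\gamma_r\subset\partial C$ with the following properties.
\begin{itemize}
\item The $\gamma_i$ bound disjoint discs outside $C$, in the classes $v_i$.
\item $\gamma_1$ is a band sum of $\sigma\#J_j$ with a split unlink.
\item $\gamma_2$ agrees with $\mu'$ outside the ball, and $\gamma_3,\dots,\gamma_r$ lie in the ball.
\end{itemize}
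Let $X\subset N$ be $C$ together with these $r$ handles. Then $X_k$ is $C$ with handles attached along the images of the $\gamma_i$ under $f^{k}$, and $f$ fixes $\gamma_2$. By Lemma \ref{handles}, $C\cup h_{\gamma_2}$ is a knot trace. Hence every $X_k$ is the trace of an $r$-component link. After handle slides and a choice of orientations, the linking matrix is $\Lambda$.

The class $v_1$ is represented in $X$ by a surface of genus $j$. It consists of the core of $h_{\gamma_1}$, a cobordism from $\gamma_1$ to $\sigma$ in a thin collar of $\partial C$, and the disc $I\times\alpha$. It meets $T$ in two points of opposite sign, which we can remove by adding a tube. So $v_1$ is represented by a surface of genus $j+1$ in every $X_k$.

Suppose $X_k\prec X_l$ with $l\neq0$. Let $w=\sum c_iv_i$ be the image of $v_1$ in $H_2(X_l)$, so that $w\cdot w=\pm n$. Since $N_l$ has simple type, Theorem \ref{adj} gives $|\kappa\cdot w|\leq2j+n<q$ for each of the basic classes $\kappa$ in Lemma \ref{closed}. If $c_i\neq0$ for some $i\geq2$, then a suitable choice of signs gives
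$$|\kappa\cdot w|\geq\sum_h|e_{i,h}\cdot w|\geq q .$$
So $w=c_1v_1$, and $c_1=\pm1$ because $w$ is primitive. Now take $\kappa=mF+\sum e_i+\sum e_{i,h}$. Then $w\cdot w=n\geq0$ and
$$w\cdot w+|\kappa\cdot w|=n+m+r-1=2j>2j-2 .$$
By Corollary \ref{div} and Lemma \ref{closed}, $k$ divides $l$.
\end{proof}

\subsection{}
Nakamura's infinite family of $0$-traces comes from Osoinach's annulus twist \cite{O}. This uses a link $L_1\cup L_2$ in the complement of $K$ which bounds one annulus in $S^3$ and another in the surgered manifold. The two annuli form a torus in the trace, and twisting is surgery on this torus \cite{N}. For a nonzero framing and a hyperbolic link, no such torus exists.

\begin{prop}\label{barrier}
Let $K\cup L_1\cup L_2\subset S^3$ be a hyperbolic link and let $n\neq0$. Then there is no pair of oriented embedded annuli $A\subset S^3$ and $A'\subset S^3_n(K)$ which have the same oriented boundary $L_1\cup L_2$ and induce the same framing on it.
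\end{prop}

\begin{proof}
Suppose there is. Let $E$ be the exterior of the link, and $\ell_i=\lk(K,L_i)$. The group $H_2(E,\partial E)$ has a basis $y_K,y_1,y_2$ given by Seifert surfaces of the components. The class of $A\cap E$ is $y=y_1+y_2$, and the class of $A'\cap E$ is $y+wy_K$ for some integer $w$. Since the framings agree, $w\ell_1=w\ell_2=0$. On the torus around $K$ the boundary of $A'\cap E$ has slope $n$, so $wn=-(\ell_1+\ell_2)$. As $n\ne0$, it follows that $w=0$ and $\ell_1+\ell_2=0$.

So $y$ has a Thurston norm minimizing representative which misses the torus around $K$. Its norm is positive because $E$ is hyperbolic. Gabai \cite[Theorem 1.8, Corollary 2.4]{Ga} proved that in an atoroidal Haken manifold with toral boundary, a norm minimizing surface which misses a boundary torus stays norm minimizing in all but at most one filling of that torus. But our surface is homologous to $A$ in the meridional filling, and to $A'$ in the filling of slope $n$. This is a contradiction.
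\end{proof}

\begin{rem}
Proposition \ref{barrier} excludes only one method. For example, it does not apply to two annuli which form a Klein bottle. We do not know whether there are infinitely many pairwise exotic knot traces with a fixed framing $n\neq0$. Each manifold $X_k$ of Proposition \ref{one} can be built with one $1$-handle and two $2$-handles.
\end{rem}

\begin{rem}
The closest earlier work is \cite{A2}, where an infinite order cork is twisted inside a trace with framing $-2$. The resulting manifolds are distinguished there by using the finiteness of the mapping class group of the boundary. That argument does not address interiors or embeddings. The knots in Nakamura's family are concordant, so their traces all embed in one another. Yasui \cite{Y2} modifies an arbitrary $2$-handlebody so that it has infinitely many smooth structures with equivalent genus functions. Gompf \cite{G2} constructs infinitely many smoothings of open $2$-handlebodies by means of Casson handles; in our families the open manifolds are interiors of compact smooth manifolds with a common boundary.
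\end{rem}

\begin{rem}
Part (a) of Theorem \ref{knots} is an instance of Yasui's construction; the new part is the infinite family in (b). Divisibility of Seiberg--Witten invariants was used by Fintushel and Stern \cite{FS3} to distinguish null-homologous tori. The device of singling out $v_1$ by making the genus of all other basis classes large is similar to arguments of Akbulut and Yasui \cite{AY}.
\end{rem}

\end{document}
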